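# Strictly Jammed Packings of Identical Hard Disks with Arbitrarily Low Density

Claude

*Autonomous unpublished manuscript*

## Abstract

Hard-particle packings may be locally, collectively, or strictly jammed. For identical disks, local jamming has long been known to be possible at vanishing density. Strict jamming has been expected to require a packing fraction of at least $\sqrt3\pi/8\approx0.68$. We show that it requires no positive packing fraction at all. For infinitely many $N$, there is a periodic packing of $N$ identical disks per cell that is strictly jammed in that cell and has packing fraction $O((\log N)^2/N)$. Apart from the logarithms, this rate is the best possible. The packings consist of thin walls around large convex holes.

## 1. Introduction

How little material is needed to make a rigid solid from particles that push but cannot pull? The answer depends on which motions the solid must resist. Torquato and Stillinger [1] distinguished local, collective, and strict jamming and classified the common lattices accordingly. They left open the problem of finding the jammed structures of lowest density.

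For local jamming, Böröczky [2] had already reached zero density with long bridges bounded by convex chains of disks (see also Kahle [3]). For the two stronger categories, a positive "jamming threshold" has been expected [5]. The planar candidate is the reinforced Kagomé packing [4–6], with packing fraction $\phi=\sqrt3\pi/8$. Connelly, Shen, and Smith [7] found a collectively jammed packing with $\phi\approx0.59$, but it is not strictly jammed. Dennis and Corwin [8] obtained vanishing density by giving the disks of a Böröczky-type bridge *unequal* radii, and tested strict jamming by linear programming.

In this paper we determine the threshold for identical disks under periodic boundary conditions.

**Theorem.** *There is a constant $C$ such that, for infinitely many $N$, some periodic packing of $N$ identical disks per cell is strictly jammed in that cell and has*
$$\phi\le C(\log N)^2/N .$$
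*Every packing that is strictly jammed in a cell of $N$ identical disks has $\phi\ge\pi^2/(36N)$.*

The infimum of $\phi$ is therefore zero in all three categories.

The use of convex chains is taken from [2,8]. The new difficulty is to support such a chain when no radius can be adjusted. Section 3 produces extremely small gaps from identical disks. Section 4 uses these gaps, together with levers, to let the faces of a thin wall sag into strictly convex curves. Section 5 shows that a network of such walls jams under compression.

## 2. Definitions

Disks have unit diameter. Consider a packing with period lattice $\Gamma$. A *motion* assigns vectors $\mathbf d$ to the centers so that $\mathbf d(\mathbf x+\boldsymbol\gamma)=\mathbf d(\mathbf x)+E\boldsymbol\gamma$ for $\boldsymbol\gamma\in\Gamma$, and $\mathbf e\cdot\Delta\mathbf d\ge0$ for every contact vector $\mathbf e$. The strain $E$ is taken to be symmetric, which removes rotations. Following [1,4], the packing is

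1. *locally jammed* if no disk can move while all others are fixed;
2. *collectively jammed* if, in addition, every motion with $E=0$ is a translation;
3. *strictly jammed* if every motion with $\operatorname{tr}E\le0$ is a translation.

These first-order conditions also exclude continuous unjamming motions [4,7]. Our first lemma adapts to deformable cells an argument that is standard for fixed containers [9].

**Lemma 1.** *Let $\mathcal T$ be a compact set of periodic configurations (centers and period lattice, modulo rigid motions) that contains a packing. Suppose every packing of least cell area in $\mathcal T$ is interior to $\mathcal T$. Then one of these packings has a strictly jammed subpacking.*

*Proof.* Choose a minimizer with the fewest contacts. Following a motion linearly for a short time $t$ creates no overlap, and it opens every contact with $\Delta\mathbf d\ne0$. If $\operatorname{tr}E\le0$ and $E\neq0$, then $\det(I+tE)<1$. Hence every motion with $\operatorname{tr}E\le0$ has $E=0$ and translates each component of the contact graph on the torus.

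Suppose no component contains two homologically independent cycles. Different components do not cross, so all noncontractible cycles are parallel. Translating the lifted components then realizes a uniaxial compression, which is impossible. So one component contains two such cycles, and the others are contractible. Any motion of this component extends to the others by translations. The component is therefore strictly jammed. ∎

Most of our disks lie near *sites* of the triangular lattice. A site has abscissa $x$ and row number $y$. Lattice lines at $60^\circ$ and $120^\circ$ are called *a-lines* and *b-lines*. A *bond* joins adjacent occupied sites, and a *run* is a maximal string of horizontal bonds or an isolated site of a row. A row without vacancies is *full*.

Let $u,A,B$ be the components of a displacement $\mathbf d$ along $0^\circ,60^\circ,120^\circ$. Then $u=A-B$. We call $h=(A+B)/2$ the *height*. Nonoverlap across a bond or contact is equivalent to
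$$\mathbf e\cdot\Delta\mathbf d\ge-\tfrac12|\Delta\mathbf d|^2. \tag{1}$$
The *linear conditions* $\mathbf e\cdot\Delta\mathbf d\ge0$ say that $u$ is nondecreasing along a run, and that $A$ and $B$ are nondecreasing up a-lines and b-lines, respectively.

**Lemma 2.** *Let $U$ be a finite set of occupied sites, none of which neighbors two adjacent vacancies. Give each bond a compressive force equal to one plus the number of vacant common neighbors of its ends. These forces balance at every site of $U$.*

*Suppose further that the linear conditions hold on bonds meeting $U$, and that $\mathbf d=0$ off $U$. If each run meeting $U$ contains a site off $U$ or a site with both lower neighbors occupied, then $\mathbf d=0$.*

*Proof.* Each unit lattice vector is the sum of its two neighbors, which gives the balance. Multiply the linear conditions by the forces and add. The sum is zero, so all the conditions are equalities.

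Now work upward row by row. Every site of $U$ has an occupied lower neighbor, so $A=0$ or $B=0$ there. Moreover, $u$ is constant on each run and vanishes somewhere on it. ∎

The construction depends on a large even integer $W$ and has $O(W\log W)$ disks per cell. The letter $K$ denotes a positive quantity at most $\exp(CW^2)$, which may change from line to line. The constants $c,C$, and those implied by $\asymp$, are absolute.

We repeatedly use the following form of Hoffman's bound [10].

**Error principle.** *Suppose one of our homogeneous systems of linear lattice inequalities forces an unknown to vanish. If the system holds with error $\eta$, then that unknown is at most $K\eta$ in modulus.*

Indeed, by Farkas' lemma the unknown and its negative are nonnegative combinations of linearly independent inequalities. Our systems have $O(W\log W)$ unknowns. Each inequality has boundedly many bounded integer coefficients, except for at most one inequality whose coefficients are integers of size $2^{O(W)}$. Cramer's rule bounds the multipliers by $K$.

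## 3. Generation of Very Small Gaps

Write $[p,q]=p(1,0)+q(\frac12,\frac{\sqrt3}2)$, and put $\tau=[4,-2]$ and $n=\lceil3\log_2W\rceil$. Vacate the sites
$$[0,1],[0,2],[0,3],[1,2],[1,3],[-1,1],[-1,2],[-1,3],[-1,4],[-2,3]$$
and
$$j\tau+\{[1,0],[1,1],[2,0],[3,0],[3,-1],[4,-1]\},\qquad0\le j\le n.$$

We place off-lattice disks, called *rollers*, in this cavity. Each roller touches a predecessor and a lattice disk, its *pivot*. Its *bearing* is its direction as seen from the pivot.

There is a ring $R_1,\dots,R_6$, in which $R_6$ precedes $R_1$. There is also a tail $T_0=R_1,T_1,\dots,T_m$, where $m=4n+3$. For $k=0,1,2,3$, the pivot and bearing of $T_{4j+k}$ are
$$j\tau+[0,0],\ [2,-1],\ [2,1],\ [4,0]\qquad\text{and}\qquad\sigma,\ 60^\circ+\sigma,\ 300^\circ-\sigma,\ 240^\circ-\sigma,$$
respectively, where $\sigma=\sigma_{4j+k}$.

**Table 1.** The first rollers, with angles in degrees. The rounded entries follow from intersecting unit circles and resolving forces by the law of sines.

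| Roller | Pivot | Bearing | Direction to predecessor | Force on predecessor | Force on pivot |
|---|---|---|---|---|---|
| $R_1$ | [0,0] | 53.3 | 127.4 | 1.21 | 0.47 |
| $R_2$ | [2,1] | 164.0 | 199.8 | 0.30 | 0.20 |
| $R_3$ | [2,2] | 164.0 | 240.0 | 0.18 | 0.36 |
| $R_4$ | [0,4] | 228.3 | 314.7 | 0.36 | 0.49 |
| $R_5$ | [−2,4] | 290.7 | 10.9 | 0.59 | 0.75 |
| $R_6$ | [−2,2] | 352.2 | 68.8 | 0.88 | 1.06 |
| $T_1$ | [2,−1] | 99.9 | 137.0 | 1 | 0.54 |
| $T_2$ | [2,1] | 258.5 | 166.5 | 0.66 | 0.17 |
| $T_3$ | [4,0] | 215.5 | 152.2 | 0.68 | 0.20 |
| $T_4$ | [4,−2] | 26.5 | 135.2 | 0.62 | |

### 3.1 Positions

Start from a trial bearing of $R_1$ and go once around the ring, taking the intersection points indicated in Table 1. The bearings $53.2^\circ$ and $53.4^\circ$ return as approximately $53.27^\circ$ and $53.30^\circ$. By the intermediate value theorem, the ring closes exactly, at a bearing near $53.29^\circ$. The return map has derivative about $0.14\ne1$ there, so the linearized contact equations of the ring are nonsingular.

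Let the link from $T_i$ to $T_{i+1}$ have direction $-\lambda_i$ for $i\equiv0,1\pmod 4$, and direction $300^\circ+\lambda_i$ otherwise. Put
$$G(\sigma)=\tfrac12-\cos(60^\circ+\sigma),\qquad H(\sigma)=\sin(60^\circ+\sigma)-\sin60^\circ.$$
The contact equations are
$$\begin{aligned}i\text{ even:}\quad&G(\sigma_{i+1})=2-\cos\sigma_i-\cos\lambda_i,&\sin\lambda_i&=\sin\sigma_i-H(\sigma_{i+1}),\\ i\text{ odd:}\quad&G(\sigma_{i+1})=G(\sigma_i)+1-\cos\lambda_i,&\sin\lambda_i&=H(\sigma_i)+H(\sigma_{i+1}).\end{aligned}$$
In radians, $\frac{\sqrt3}2\sigma\le G\le\sigma$ and $0<H\le\sigma/2$ on $(0,\pi/3)$. For even $i$ with $\sigma_i\le27^\circ$, the intermediate value theorem therefore gives solutions with $0<\lambda_i<\sigma_i$ and
$$0.45\sigma_i^2\le\sigma_{i+1}\le1.16\sigma_i^2,\qquad\sigma_{i+1}<\sigma_{i+2}<1.25\sigma_{i+1},\qquad\sin\lambda_i-\sin\lambda_{i+1}\ge0.07\sigma_i. \tag{2}$$
This applies inductively from $i=4$. Thus $t=\sigma_m$ is positive and at most $\exp(-cW^6)$.

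A roller can overlap only the two sites at the ends of its $60^\circ$ arc and their other common neighbor. All these sites are vacated. Apart from its pivot, every occupied site is at distance at least $1+ct^2$ from the roller.

Nonconsecutive rollers do not touch. The links of the tail lie within $30^\circ$ of $\tau$, and the closest remaining pair, $R_2$ and $T_1$, is at distance $1.04$.

We call the cavity with its rollers a *stopper*. Its diameter is less than $r=10n$.

Next designate as *sliders* a finite string of sites $n\tau+[4,q]$, with $q=-2,-3,\dots$.

- For even $q$, the sliding direction is $90^\circ$, and $n\tau+[3,q+1]$ is vacated.
- For odd $q$, the sliding direction is $30^\circ$, and $n\tau+[5,q]$ is vacated.

This makes a strip of Kagomé lattice. Each slider lies on a lattice line that crosses the strip unbroken and is perpendicular to its sliding direction. These are every second line of both transverse families.

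The stopper and the strip together form a *layer*. The *advance* of a slider is $2/\sqrt3$ times its displacement along the string. The leading slider ($q=-2$) touches $T_m$ after sliding a distance $s$, where
$$\tfrac{\sqrt3}2s=2-\cos t-\sqrt{1-(\sin t-s/2)^2}.$$
Hence $s\asymp t^2$, and $Ks^a\to0$ as $W\to\infty$ for every fixed $a>0$. Put $g=s^{0.9}$.

### 3.2 Forces

Push $T_m$ toward $T_{m-1}$ with unit force. For $4\le i<m$, the angles at $T_i$ between predecessor and pivot, pivot and successor, and successor and predecessor are
$$\begin{aligned}i\text{ even:}\quad&60^\circ+\sigma_i-\lambda_{i-1},&&180^\circ-\sigma_i-\lambda_i,&&120^\circ+\lambda_{i-1}+\lambda_i,\\ i\text{ odd:}\quad&60^\circ+\sigma_i+\lambda_{i-1},&&120^\circ-\sigma_i-\lambda_i,&&180^\circ-\lambda_{i-1}+\lambda_i.\end{aligned}$$
By (2) all are less than $180^\circ$, so positive forces balance these rollers. A multiple of the forces in Table 1 balances the others.

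Each pivot passes its load into unobstructed lattice rays, with positive coefficients:

| Pivot | Rays |
|---|---|
| $j\tau$ | $180^\circ,240^\circ$ |
| $j\tau+[2,-1]$ | $180^\circ,240^\circ,300^\circ$ |
| $j\tau+[2,1]$, $j\ge1$, and $[-2,4]$ | $60^\circ,120^\circ$ |
| $j\tau+[4,0]$, $1\le j<n$ | $0^\circ,60^\circ,120^\circ$ |
| $[-2,2]$ | $120^\circ,180^\circ$ |
| $[2,1]$, $[4,0]$, $[0,4]$ | $0^\circ,60^\circ$ |
| $[2,2]$ | $0^\circ$, and the segment to $[4,0]$ |

Two pivots carry combined loads. In the units of Table 1, the total at $[2,1]$ is about $(0.23,0.11)$. The total at $[4,0]$ is about $(0.165,0.118)+(0.057,-0.099)$. Both lie strictly between $0^\circ$ and $60^\circ$. Where three rays are listed, we choose their coefficients to be comparable.

Let $F_i$ be the force between $T_i$ and $T_{i+1}$. For even $i$, the angles above give $F_{i-2}\asymp F_{i-1}\asymp\sigma_iF_i$. By (2), $F_i\sigma_i^2$ is therefore within a factor $C^n$ of $t$. The pivot and ray forces belonging to $T_i$, and to $T_{i+1}$ when $i+1<m$, are at least $c\sigma_iF_i$.

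Thus all these forces lie between $t/K$ and $K$. Since $\sigma_{4n}\asymp t^{1/4}$, the forces on the rays from $n\tau+[2,-1]$ are at least $t^{3/4}/K$.

**Lemma 3.** *Let $\Omega$ be a convex polygon bounded by lattice lines, with $O(W\log W)$ sites, that contains a layer in its interior and no other vacancy.*

*(a) Displace all sites by at most $Ks^2$. For a suitable $K_1\le\exp(CW^2)$, move the leading slider a further $s-K_1s^2$ in its sliding direction. The rollers can then be placed within $Ks^2$ of their original positions without overlapping any disk.*

*(b) In a packing, let all displacements in $\Omega$ be at most $g$, and those on its boundary at most $\eta$, where $s^2\le\eta\le Kg^2$. Then every advance lies in $[-Kg^2,\ s+K\eta]$. If $\eta\le Ks^2$ and some advance is at least $s-Ks^2$, then all displacements in $\Omega$ are at most $Ks$.*

*Proof.* (a) Close the ring again by the implicit function theorem, and rebuild the tail one roller at a time. Errors grow by at most $C^n$. The noncontacts have clearance $ct^2\gg Ks^2$, and the retreat $K_1s^2$ opens the last contact.

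(b) By (1), the linear conditions hold with error $Kg^2$. To each loaded contact or bond assign $\gamma=\mathbf e\cdot\Delta\mathbf d$. To each loaded ray assign $\gamma=-\mathbf e\cdot\mathbf d(\text{pivot})$, where $\mathbf e$ is the direction of the ray. Every $\gamma$ is at least $-Kg^2$.

Let $\delta$ be the displacement of $T_m$ toward $T_{m-1}$. Force balance gives $\delta=-\sum F\gamma$, and so
$$\delta\le Kg^2-\Sigma,\qquad\text{where }\Sigma=\sum F|\gamma|. \tag{3}$$

Let $\xi$ and $\zeta$ denote components along $60^\circ$ and $150^\circ$. Use the subscripts $1,2,3$ for the leading slider, $T_m$, and the pivot of $T_m$. Measure the slider from its position after advancing by $s$. Since $g\ll t$, nonoverlap and the mean value theorem give
$$\xi_1\le\xi_2+t_1(\zeta_2-\zeta_1),\qquad\xi_2\le\xi_3+t_2(\zeta_2-\zeta_3),\qquad t_1,t_2\in[t/2,2t]. \tag{4}$$

The $0^\circ$ line through the leading slider is unbroken. So is the $120^\circ$ line through each site of the $60^\circ$ ray that starts at the last pivot. At all these sites $|\zeta|\le|\xi|+Kg^2$.

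If $\xi_3\ge0$, every displacement on that ray is at most $Kg^2$, and (1) then gives $\xi_3\le\eta+Kg^4$. Thus $\xi_3\le K\eta$ in every case. Also $\zeta_2=a\delta-b\xi_2$ with $a,b\asymp1$. Substitute this into (4), and use (3) and $tg^2\le s^2$. The result is
$$\xi_1\le K\eta-ct\Sigma. \tag{5}$$
The line of sliders continues backward to the boundary. Hence all advances lie in $[-Kg^2,\ s+Kg^2]$.

To sharpen this, let $\mu=|\gamma|$ for the $240^\circ$ ray from $n\tau+[2,-1]$. A slider with even $q$ has a perpendicular line that is unbroken across $\Omega$.

For odd $q$, the perpendicular line is unbroken in the direction $300^\circ$. In the opposite direction it meets the $240^\circ$ ray at $n\tau+[2,q+2]$. There the $60^\circ$ component is at most $\mu+Kg^2$, and the $180^\circ$ component is at most $Kg^2$. Their sum is the $120^\circ$ component.

So every slider is displaced by at most $K(s+\mu)$. By (1), every advance is at most
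$$s+\tfrac2{\sqrt3}\xi_1+K(s^2+\mu^2).$$
Now $t\Sigma\ge s^{7/8}\mu/K$, while $\mu\le s^{0.9}$. Thus (5) absorbs the term $K\mu^2$, and every advance is at most $s+K\eta-ct\Sigma$.

Under the last hypothesis of the lemma, it follows that $t\Sigma\le Ks^2$. Hence every $|\gamma|$ is at most $Ks$, and $\xi_1\ge-Ks^2$. This bounds by $Ks$ the displacements of the loaded pivots, the ring, the tail up to $T_{m-1}$, and the sliders. Then (4) and $|\delta|\le Ks$ give the same bound for $T_m$ and its pivot.

Only the pivots and the leading slider neighbor two adjacent vacancies. Each $60^\circ$ line meets the cavity in at most one interval. Lemma 2, with these lines as rows, and the error principle bound all remaining sites. ∎

## 4. Generation of a Sparse Packing

Retain the lattice sites $[p,q]$ for which at least one of $p,q,p+q$ is within $D$ of a multiple of $L$. This gives three families of bands around triangular holes. The bands overlap in six-pointed *stars*.

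Between adjacent stars lies a hexagonal *wall*. In centered coordinates a horizontal wall is
$$|y|\le D,\qquad|x|+|y|/2\le L/2-D.$$
Its *faces* $y=\pm D$ border holes, and its four slanted sides border stars. We describe the upper half of this wall. The lower half is its mirror image, and the other two walls of the cell are rotated copies.

Let $M$ be a large absolute constant, and put
$$\rho=10^6r,\quad Y=(2M+1)\rho,\quad W_1=10M^2Y,\quad x_0=2W_1+W.$$
On the right side of the wall we use the local coordinates $x'=x-x_0$ and $y'=y-Y$. Let $a_j=3\cdot2^{j-1}$ for integers $j\le7$, and let $a_j=264$ for $j\ge8$.

### 4.1 Vacancies

Choose even integers $k_1\ge\dots\ge k_M$ so that the number of $i$ with $k_i\le x+Y/2$ equals
$$0\ \ (x'\le5),\qquad a_j\ \ (x'=2j+4\text{ or }2j+5,\ 6\le x'<200),\qquad M\ \ (x'\ge200). \tag{6}$$

For each $i\le M$, insert two layers:

- The first lies in row $(2i-1)\rho$ and slides leftward. Its leading slider is within distance 2 of $x=-W_1$.
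- The second lies in row $2i\rho$ and slides rightward. Its leading slider is within distance 2 of $x=W_1$.

The last slider of each has $|x|+y/2=k_i-1$. Choose the parities so that b-lines with even $x+y/2$ cross the first strip unbroken. The mirror-image a-lines cross the second strip unbroken.

Above row $Y$, vacate the sites in Table 2 and their mirror images in $x=0$. An entry "to $z$" means $x'=z,z-2,z-4,\dots$, as long as $x'\ge-W$. No two of these vacancies are adjacent.

**Table 2.** Vacancies above row $Y$.

| Rows $y'$ | Vacancies $x'$ |
|---|---|
| 1, 3 | to 0.5 |
| 2 | 2 only |
| 5, 9, 13, 15, 23, 27, 31, 33 | to 98.5 |
| 7, 11, 21, 25, 29 | to 99.5 |
| 16, 34 | 100 only |
| 18, 36 | to 100 |
| 38 | to 99 |
| 40 | to 7, and also 10 |
| $42,44,\dots,40+4\rho$ | to 9 |

### 4.2 The sag

When a layer advances by $s$, (1) allows each unbroken line across it to shorten by about $s^2$. We now define a field $\mathbf d^*$ that uses this slack, in units of $s^2$.

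For $0\le y\le Y$, put $u=0$. Let $-h$ be the number of $i$ such that $|x|+y/2<k_i$ and
$$y>2i\rho,\qquad\text{or}\qquad(2i-1)\rho<y\le2i\rho\ \text{ and }\ x\ge y/2.$$
A slider always receives the mean height of its two neighbors on its unbroken line. Going upward, $h$ decreases only across a layer, and then by at most 1.

We call $h+M$ the *level*, and shift $A$ and $B$ in the same way. The levels in row $Y$ are given by (6).

Above row $Y$, proceed upward as follows. A site whose two horizontal neighbors are vacant inherits $A$ and $B$ from its lower neighbors. Every other site has a prescribed $u$ and takes the least height allowed by the linear conditions. We prescribe $u=0$ except on these pairs of sites:

- In row $y'=2$, the pair $x'=2j,2j+1$ has $u=a_j$, for $j\le0$.
- In row 16, the pair $2j+2,2j+3$ has $u=3a_j$ for $j\le1$. It has $u=12,36,48$ for $j=2,3,4$, and $u=96$ from then on up to the vacancy.
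- In row 34, the pair $2j-6,2j-5$ has $u=21a_j/32$ for $j\le7$, and $u=126$ from then on up to the vacancy.
- In row 40, the pair $8,9$ has $u=42$.

Pairs to the left of $x'=-W+50$ keep $u=0$. The left half of the wall is the mirror image, so $u$ is nondecreasing on every run. As the only exception to the least-height rule, all sites with $y'\ge42$ and $x'>9$ receive level $M$.

The levels are easy to follow. A row with alternate vacancies between two full rows interchanges levels in pairs. A pair in row 2, 16, or 34 acts as a lever. If its left site receives $A$ and its right site receives $B$, it sends $A-u$ up to the left and $B+u$ up to the right. This gives Table 3.

**Table 3.** Levels for $x'\ge-W+75$ and $j\le8$.

| Row $y'$ | First sequence | Second sequence |
|---|---|---|
| 4 | $a_j$ at $2j+2$ | $l_j$ at $2j-1$ |
| 14 | $a_j$ at $2j-3$ | $l_j$ at $2j+4$ |
| 17 | $a_j$ at $2j-\frac32$ | $n_j$ at $2j+\frac32$ |
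| 20 | $a_j$ at $2j-1$ | $\max(a_j,n_j)$ at $2j$ |
| 32 | $a_j$ at $2j-7$ | $\max(a_j,n_j)$ at $2j+6$ |
| 35 | $a_j$ at $2j-\frac{11}2$ | $v_j$ at $2j-\frac92$ |
| 41 | $a_j$ at $2j-\frac92$ $(j\le6)$ | $v_j$ at $2j-\frac{11}2$ $(j\le7)$ |

Here:

- $l_j=-a_j$ for $j\le0$, $l_1=\frac32$, $l_2=0$, and $l_j=a_{j-2}$ for $j\ge3$;
- $n_j=a_j$ for $j\le1$, and $n_2,\dots,n_8=12,12,48,96,168,168,168$;
- $v_j=11a_j/16$ for $j\le6$, and $v_7=v_8=138$.

In rows $y'\le41$, the levels with $x'+y'/2<200$ are bounded independently of $M$ and $W$. Fix $M$ at least one greater than this bound.

The levels with $x'<-W+75$ are $O(2^{-W/2})$. We can therefore choose $j_0=-W/2+O(1)$ with two properties. First, the entries of Table 3 with $j\ge j_0-3$ lie in $x'\ge-W+100$. Second, $a_{j_0}$ exceeds every level of row 41 that is nearer to $x=0$.

Rows 42 through $41+4\rho$ perform one interchange an even number of times. The full rows above them shift an increasing sequence toward the center. Set
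$$D=Y+41+4\rho+2(x_0+2j_0-\tfrac92),\qquad L=3D+28-4j_0.$$
Then the slanted side passes through $(x',y')=(\frac{19}2,41+4\rho)$. From its midpoint to its corner, the face has the levels
$$a_{j_0},\ v_{j_0+1},\ a_{j_0+1},\ \dots,\ 33,\ 48,\ 66,\ 96,\ 138,\ M. \tag{7}$$
This sequence is increasing and strictly convex. Moreover, $D=O(\log W)$ and $L=2W+O(\log W)$.

One last modification makes every interior full row shorten at least as much as a face. The upper layer in row $2\rho$ has unused slack for $Y<x<W_1-\rho$. In this range choose $2M^2$ lattice triangles with disjoint $x$-ranges:

- In $M^2$ triangles with base in row $2\rho+1$ and apex in row $Y+41$, subtract 1 from $h$.
- In $M^2$ triangles with base in row $2\rho-1$ and apex in row $-Y-41$, add 1 to $h$.

This modification is not mirrored.

The resulting field $\mathbf d^*$ vanishes on the stars. It satisfies the linear conditions except on the oblique bonds at sliders, where they fail by at most $\frac12$.

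Let $Q=\frac12\sum|\Delta\mathbf d^*|^2=\frac23\sum(\Delta h)^2$, summed along a face. The corresponding sum is at least $Q$ on every full row of the wall:

- For $|y|\le Y+41$, the triangles supply $2M^2$ unit steps, whereas a face has $\sum(\Delta h)^2\le2M^2$.
- Every other full row contains two copies of (7), possibly with consecutive pairs interchanged. Such interchanges do not decrease the sum.

### 4.3 A trial packing

**Lemma 4.** *There is a packing with strain $E=-(\kappa/L)I$, where $\kappa=Qs^4-Ks^5$. Its faces are displaced by $s^2\mathbf d^*+O(Ks^3)$, and all its displacements are at most $Ks$.*

*Proof.* Let $S$ consist of the wall sites with $\mathbf d^*\ne0$, the sliders, and the sites with $|y|\le2\rho$ and $|x|\le2W_1+|y|/2$. Make three displacements:

1. Move every site by $(s^2-K_2s^3)\mathbf d^*$.
2. Advance every slider by $s-K_1s^2$ in its sliding direction.
3. Move each site of $S$ vertically by $s^3y$.

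Here $K_1$ comes from Lemma 3(a), and $K_2$ is chosen afterward to be sufficiently large.

On each full row, half the sum of the squared vertical increments is now at least $\kappa$. By (1), we can therefore shorten the row by $\kappa$ using only bonds that meet $S$. Do this so that its left and right ends move by $+\kappa/2$ and $-\kappa/2$. In the other rows, move each run by $+\kappa/2$ or $-\kappa/2$, according as its midpoint is left or right of the center. No horizontal bond overlaps. The sites outside $S$ move rigidly with their stars.

An oblique bond meeting $S$ is of one of four kinds:

- It joins a slider to its unbroken line. Then (1) holds by the choice of $K_2$.
- It is the extra bond behind a last slider. Then it opens by order $s$.
- Its end farther from the axis $y=0$ is in $S$. Then it opens by order $s^3$ at least, which dominates the horizontal corrections $O(Ks^4)$.
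- Only its nearer end is in $S$. Then $\mathbf d^*$ opens it by order $s^2$.

The bonds that cut across the corners of a hole also open, since both faces recede. Finally, Lemma 3(a) places the rollers. ∎

## 5. Selection of a Strictly Jammed Packing

We first prove three linear statements, all with $E=0$. Fix $\ell$ with $r\le\ell\le\rho/20$. Assume that the linear conditions hold on all bonds farther than $\ell$ from the stoppers. Lemma 5 does not use the bonds at sliders, and Lemma 7 treats them separately.

Call a row of a band *free* if it is full and stays farther than $\ell$ from the stoppers. By periodicity, the displacement component along a free row is constant. The indices of the free rows are symmetric about zero and are the same in all three bands. They include $\pm D$ and all indices of modulus at most $\rho/2$. Consecutive free indices differ by at most $5\ell$.

**Lemma 5.** *After subtraction of an infinitesimal rigid motion, $\mathbf d$ vanishes on a given star. Its component along each free row through that star also vanishes.*

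*Proof.* Subtract the displacement of the center. Let $u_q,A_p,B_k$ be the constants on the free rows of the three bands. At $[p,q]$ we have $u_q=A_p-B_{p+q}$ whenever all three indices are free. Taking $p=0$ or $q=0$ gives $B_k=A_k=-u_k$.

Hence $A_{p+q}=A_p+A_q$ whenever the indices are free. It follows that $A_p=pA_1$, first for $|p|\le\rho/2$ and then for every free $p$. This is a rotation, which we subtract.

Consider a b-line crossing the tip of the star with vertices $[D,0],[D,D],[0,D]$. Follow it down into the horizontal wall until it first meets a free row. This happens at a site $[D+k,q]$ with $0\le k\le5\ell$, and $A=B$ there.

Now follow the a-line down to $[D+k,-k]$. That site lies on two free rows and so is fixed. The path meets no vacancy, because the vacancies with $|y|\le Y+41$ are more than $\rho$ lines from the slanted sides, while above those rows $k\le1$. Therefore $B\ge0$ across the tip.

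The reflected argument in the adjacent wall gives $B\le0$. The sides of the tip lie on free rows, so they are fixed. The same holds for all six tips. Every line through the star then has fixed ends, and the whole star is fixed. ∎

**Lemma 6.** *Suppose also that $\ell\le200r$ and that $\mathbf d=0$ on the faces. Then $\mathbf d=0$ at every nonslider farther than $100\ell$ from the stoppers.*

*Proof.* By Lemma 5, the boundary of the wall is fixed and $u=0$ on its free rows. Call a path of oblique bonds *admissible* if it turns only on free rows and stays farther than $\ell$ from the stoppers. Between free rows, $h$ cannot decrease along an ascending admissible path.

The layers are $\rho$ rows apart, and every second line crosses a strip unbroken. So each site of row $Y$ is joined by admissible descending paths to all axis sites within horizontal distance 1. Hence
$$h(x,Y)\ge h(\tilde x,0)\ge h(x,-Y)\qquad\text{for }|\tilde x-x|\le1.$$
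The forces of Lemma 2, applied above row $Y$, give $\sum_x\omega_xh(x,Y)\le0$ with all $\omega_x>0$. Their mirror images give $\sum_x\omega_xh(x,-Y)\ge0$.

Equality therefore holds throughout. So $h$ is constant on the rows $\pm Y$, and it vanishes at their ends. Lemma 2 now fixes all sites with $|y|\ge Y$.

A remaining site at least $30\ell$ rows from every layer has admissible paths up and down to fixed sites. It is therefore fixed.

Finally, consider sites near a layer but far from its stopper. The component along each unbroken oblique line vanishes. This fixes the nonsliders in the layer's own row.

Above that row $A,B\le0$. Hence $u\ge0$ on unbroken a-lines and $u\le0$ on unbroken b-lines. Within its run, every site lies weakly between nearby sites of both kinds, or fixed boundary sites. Monotonicity of $u$ gives $u=0$. A descending path to an unbroken line then gives $h\ge0$, so $h=0$. The argument below the layer is the same, with the inequalities reversed. ∎

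For the third statement, let $\mathbf z$ be a linear perturbation of $\mathbf d^*$ in one wall. Assume the following:

- $\mathbf z$ vanishes on the left star and is a vertical translation on the right star.
- Its component $u$ vanishes on free rows.
- It satisfies the linear conditions on those bonds between nonsliders, away from the stoppers, on which $\mathbf d^*$ gives equality.
- Where $\mathbf d^*$ uses the slack of a line across a layer, away from the stopper, $\mathbf z$ lengthens that line by at least a number $\varepsilon\ge0$. This number depends only on the layer and is called its *deficit*.

Let $f$ be the second difference of the height of $\mathbf d^*$ along row $D$. It is positive inside the face and negative at the two corners. Using the heights of $\mathbf z$, put
$$\Phi=\sum_x f(x)\,[h(x,D)-h(x,-D)].$$
The corner terms vanish.

**Lemma 7.** *We have $\Phi\ge0$. If $\Phi=0$, then all deficits vanish, and $\mathbf z$ vanishes on both faces and both stars.*

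*Proof.* Work in the upper right quarter. Let $b_{x'}$, $X_j$, and $Z_j$ be the heights of $\mathbf z$ at $(x',0)$, $(2j+2,4)$, and $(2j,20)$ in local coordinates. Let $\hat a_j$ and $\hat v_j$ be its heights at the face sites of levels $a_j$ and $v_j$.

For two sites of a run, monotonicity of $u$ gives the lever inequality
$$B_{\rm left}+A_{\rm right}\ge A_{\rm left}+B_{\rm right}.$$
Following Table 3, we obtain these inequalities, listed with the multipliers to be used:
$$\begin{array}{lll}
\hat a_j\ge X_j&(j_0\le j\le6)&f(a_j)\\
\hat v_{j-1}+\hat v_j\ge X_j+Z_{j-5}&(j_0+2\le j\le6)&\beta_j\\
\hat v_6+\hat v_7\ge X_7+Z_3&&\beta_7\\
2\hat v_7\ge X_8+Z_3&&\beta_8\\
Z_j\ge X_j&(j_0-3\le j\le1,\ \text{and }j=3)&\nu_j\\
X_j+Z_j+Z_{j+1}\ge X_{j+2}+b_{2j-1}+b_{2j+2}&(j_0-3\le j\le0)&\mu_j\\
X_j\ge b_{2j+4}&(1\le j\le8)&\psi_j
\end{array}\tag{8}$$
The second line is the lever in row 34. The third uses the left site of pair 7 and the right site of pair 8 in that row. The third and fourth also use the fact that both sites of level 138 in row 35 support the same site of row 41. The sixth combines the levers in rows 2 and 16.

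Assign half of the midpoint's load to this quarter. From (7), the loads are
$$f(a_{j_0})=\tfrac38a_{j_0},\qquad f(a_j)=\tfrac1{16}a_j\ \ (j_0<j\le5),\qquad f(a_6)=12,$$
$$f(v_j)=\tfrac18a_j\ \ (j_0<j\le6),\qquad f(v_7)=M-180.$$
All loads and multipliers are zero below their stated ranges. With $i=j-j_0$, set
$$\beta_j=\frac{a_{j_0}}{24}\left(2^i+2(-1)^i\right)\quad(j_0+1\le j\le7),\qquad\beta_8=\tfrac12(M-180-\beta_7).$$
Then each $\hat v_j$ has total coefficient $f(v_j)$.

Put $\alpha_j=f(a_j)+\beta_j$. For $j_0-3\le j\le0$, define
$$2\nu_j=\nu_{j-1}+\beta_{j+5}-\beta_{j+4}-\alpha_j,\qquad\mu_j=\mu_{j-2}+\nu_j+\alpha_j.$$
In units of $a_{j_0}/8$, the quantity $\beta_{j+5}-\beta_{j+4}-\alpha_j$ equals $2,0,4,1$ for $i=-3,-2,-1,0$. For $i\ge1$ it equals $\frac92 2^i-2(-1)^i$. Hence all $\nu_j$ and $\mu_j$ are positive.

Induction gives $\nu_j+\mu_j+\mu_{j-1}=\beta_{j+5}$. So $X_j$ and $Z_j$ cancel for $j\le0$. The positive choices $\nu_1=\beta_6-\mu_0$ and $\nu_3=\beta_7+\beta_8$ cancel $Z_1$ and $Z_3$. Positive $\psi_j$ cancel $X_1,\dots,X_8$.

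Adding (8) with these multipliers gives $\sum f\hat h\ge\sum\pi_{x'}b_{x'}$. The coefficients $\pi_{x'}$ are positive on a set of sites that has gaps at most 4 and ends at $x'=20$.

From each such site, descend along the b-line with even $x+y/2$, after one step down to the left if necessary. In the last 20 rows the path may turn left. It can thus end at any of 21 consecutive axis sites. This gives
$$b_{x'}\ge h(\text{end})+\sum\varepsilon,$$
where the sum runs over the layers crossed. Use the mirror-image paths in the other quarters. The axis terms cancel between top and bottom, so $\Phi\ge0$.

If $\Phi=0$, equality holds for every choice of ends. Every layer is crossed by some path, so all deficits vanish. Neighboring sets of ends overlap, so all loaded $b_{x'}$ and all their ends share one height.

Take the rightmost end. Its rays at $\pm60^\circ$ reach the right star without meeting a layer or a vacancy. The common height is therefore that of the right star.

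The equalities (8) now force all $X_j$ and $Z_j$, and then all $\hat a_j$ and $\hat v_j$, to have this height, by descending induction on $j$. The same argument applies on the left. The midpoint of the face belongs to both halves, so the height is zero. ∎

**Proof of the Theorem.** Fix the center of one star and take $E$ symmetric. Choose one representative of each disk in this star and three adjoining walls. Let $\mathcal T$ be the set of configurations in which

- $|E|\le g$;
- all displacements are at most $g$;
- face displacements are within $s^{5/2}$ of $s^2\mathbf d^*$.

For large $W$, $\mathcal T$ contains the packing of Lemma 4. Take any packing of least area in $\mathcal T$. We show that it is interior to $\mathcal T$.

The faces lie on six infinite lattice lines per period. Summing (1) over one period of such a line gives
$$L\,\mathbf e\cdot E\mathbf e\ge-\tfrac12\sum|\Delta\mathbf d|^2. \tag{9}$$
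The sum of $\mathbf e\cdot E\mathbf e$ over the three directions is $\frac32\operatorname{tr}E$, and $\det(I+E)\le1$. Therefore $|E|\le K\eta$ whenever $|\Delta\mathbf d|^2\le\eta$ on these lines.

*First estimate.* The linear conditions hold with error $Kg^2$. Apply Lemma 6 with $\ell=r$, together with the error principle. Nonsliders farther than $100r$ from the stoppers move by at most $Kg^2$.

Apply Lemma 3(b) to the part of the wall within $\lfloor\rho/3\rfloor$ rows of each layer. All advances are at most $2s$ in modulus. Hence every site farther than $101r$ from the stoppers moves by at most $Ks$.

*Second estimate.* On those sites the linear conditions now hold with error $Ks^2$. By Lemma 6 with $\ell=101r$, nonsliders farther than $2\cdot10^4r$ from the stoppers move by at most $Ks^2$. By Lemma 3(b), all advances lie in $[-Kg^2,\ s+Ks^2]$.

*Third estimate.* The distant bonds between nonsliders now have error $Ks^4$, and $|E|\le Ks^4$. By Lemma 5, the star undergoes a rotation $\theta$, up to an error $Ks^4$. Put
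$$\mathbf z=\mathbf d-\theta\mathbf x^\perp-s^2\mathbf d^*.$$
The restriction on the faces gives $|\theta|\le Ks^{5/2}$. It also gives $|\mathbf z|\le Ks^{5/2}$ on the six lines.

Let $s_*$ be the largest modulus of an advance in a given layer. By (1), a distant unbroken line across that layer shortens by at most $s_*^2+Ks^3$. So the hypotheses of Lemma 7 hold with error $Ks^3$, with deficits $\varepsilon=\max(0,s^2-s_*^2)$.

Expand (9), sum by parts, and add over the six lines. The cross term involving $\theta$ vanishes because $\sum\Delta\mathbf d^*=0$. We obtain
$$3L\operatorname{tr}E\ge-6Qs^4+\tfrac43s^2\sum_{\rm walls}\Phi-Ks^5.$$
Comparison with Lemma 4 gives $3L\operatorname{tr}E\le-6Qs^4+Ks^5$. Each $\Phi$ is at least $-Ks^3$, so each is also at most $Ks^3$.

By Lemma 7 and the error principle, the deficits and the values of $\mathbf z$ on the faces and stars are $O(Ks^3)$. On the right star, $\mathbf z$ is a vertical translation by $-\theta L$ up to this error, so $|\theta|\le Ks^3$. The faces therefore lie strictly inside their allowed range.

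Moreover, every layer has a slider with advance at least $s-Ks^2$. Lemma 3(b) then bounds all remaining displacements by $Ks<g$. Thus the minimizer is interior to $\mathcal T$.

Lemma 1 now supplies a strictly jammed packing with $N\le CW\log W$ disks in a cell of area $\asymp W^2$.

It remains to prove the lower bound. As in the proof of Lemma 1, the contact graph of any strictly jammed packing is connected and contains two homologically independent cycles. Its complementary regions on the torus are therefore simply connected. Their perimeters total at most $6N$. By the isoperimetric inequality, the cell area is at most $(6N)^2/(4\pi)$, so $\phi\ge\pi^2/(36N)$.

For our packings this area bound gives $N\ge cW$. Hence $N\to\infty$, and
$$N\phi\le CN^2/W^2\le C(\log N)^2.\qquad∎$$

## 6. Discussion and Future Work

The walls are given explicitly, but the final contact network is selected by minimization. Disks outside that network are discarded, so the packings of the Theorem contain no rattlers. The cells are enormous and the gaps are extremely small. The result is thus a statement about what geometry permits, and it does not suggest that a packing protocol would produce such structures.

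As emphasized in [1], a jamming category depends on the boundary conditions. We have proved strict jamming in one period cell. Strict jamming in every multiple of a cell [7], and the translation-invariant notion of Klatt *et al.* [11], are stronger requirements. We do not establish them here.

It would also be of interest to know whether the logarithms can be removed. In our construction they come entirely from the length of the stopper, which sets the thickness of the walls.

## 7. Concluding Remarks

Identical hard disks can be strictly jammed in a periodic cell at arbitrarily low density. The planar jamming threshold is therefore zero in each of the three categories of Torquato and Stillinger, and no variation of radii is needed to approach it. Along an infinite sequence of $N$, the least packing fraction of $N$ strictly jammed disks per cell is $N^{-1+o(1)}$.
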